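# Quantum-Inspired Phase Polycoherence Spectroscopy: A Rotation-Invariant Texture Descriptor with Optimal Distortion

Claude

*Autonomous unpublished manuscript*

## Abstract

A texture descriptor should ignore the orientation of a specimen while preserving every other difference between images. Quantum Phase Bicoherence (QPBC) spectroscopy was recently proposed for this purpose, but it has no discrimination guarantee, and we show that its published circuit is independent of the encoded phases. Here we introduce Quantum Phase Polycoherence (QPPC) spectroscopy. The method encodes an image in coherent states, averages over the unknown rotation, and activates a small, image-dependent set of scales. Its channels are closure phases of all orders. For images of angular bandwidth $B$, we prove that QPPC reproduces the optimally aligned distance between every pair of images with distortion $O(\sqrt{\log B})$. No Hilbert-space descriptor achieves a smaller order. The construction extends to all compact orthogonal symmetry groups. For a finite group $G$ it lowers the best general bound from $O(|G|^{5/2}\sqrt{\log|G|})$ to the optimal $O(\sqrt{\log|G|})$. All results are proved analytically; no experiments are reported.

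## 1 Introduction

Cells and tissues appear under the microscope at arbitrary orientations. Two images $x,y$ should therefore be compared after the best alignment. If a compact group $G$ acts orthogonally on a Euclidean image space $V$, the aligned distance is

$$d_G(x,y)=\min_{g\in G}|x-gy|.$$

Clustering, regression and kernel methods require vectors in a Hilbert space, so one seeks an invariant map $F$ with

$$c\,d_G(x,y)\le\|F(x)-F(y)\|\le C\,d_G(x,y)\qquad\text{for all }x,y.$$

The lower bound ensures that different textures remain distinguishable, and the upper bound controls noise. The smallest possible ratio $C/c$ for a given $F$ is its *distortion* [1].

Closure phases are natural ingredients for such a map. A rotation by $\omega$ shifts the phase $\phi_m$ of the $m$th angular harmonic by $-m\omega$. It therefore preserves

$$\phi_a+\phi_c-2\phi_b\qquad(a+c=2b).\tag{1}$$

Xing, Lam and Yuan [2] proposed QPBC to measure the analogous combination for eight angular sectors after principal-axis alignment. They reported phenotype discrimination on three datasets and suggested higher-order extensions. Among classical descriptors, the selective disk bispectrum determines an image up to rotation, provided that specified coefficients are nonzero [3]. Neither result bounds the distortion.

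The strongest general guarantees come from bilipschitz invariant theory. For finite groups, max filtering [4] gives distortion approaching $4e^{3/2}|G|^{5/2}\log^{1/2}(e|G|)$, which is the general bound recorded in [5, 6]. For infinite compact groups, finite distortion is attainable [5, 7]. Sharp values are known for special actions, but the general proofs give little quantitative control [6]. Das and Rosendal [8] recently showed that finite distortion is impossible for signals on the circle without a band limit. We know of no earlier determination of the growth rate in the bandwidth.

Here we determine that rate and construct a descriptor that attains it. Several ingredients have precedents. Group averaging is the standard description of a missing quantum reference frame [9]. Gaussian embeddings at multiple scales were developed for flat tori [10, 11]. Weighting scales by local volume growth is the idea of measured descent [12]. Our alignment estimate is a tempered-posterior argument [13], and our optimality proof adapts the Fourier method of Khot and Naor [14]. The new step is to control all of the infinitely many scales with a budget that depends only on the group. This includes the long ranges of scales over which an orbit shows no new structure.

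## 2 Results

### 2.1 QPPC Spectroscopy: Physical Principle and Measurement Pipeline

Let $V\ne0$ be a finite-dimensional real Euclidean space. Let $G\le O(V)$ be a compact group of dimension $q$, with Lie algebra $\mathfrak g$ and Haar probability measure $\mu$. Using the operator norm, define

$$U_\eta=\{e^A:A\in\mathfrak g,\ \|A\|\le\eta\},\qquad N=1/\mu(U_1).$$

The number $N$ measures how many distinguishable poses the group produces. For a finite group, $N=|G|$.

Our main example is the space of real images

$$x=\sum_{|m|\le B}\sum_l x_{m,l}\,f_{m,l}(r)e^{im\vartheta},$$

expanded in finitely many orthonormal modes, with any number of radial functions or colour channels. Here $G$ consists of the rotations $R_\omega$. Since $U_1$ contains all rotations with $|\omega|\le1/B$, we have $N\le\pi B$.

Throughout, $c_q$ and $C_q$ denote positive constants depending only on $q$. Fix

$$\varepsilon=\tfrac1{200},\quad\lambda=64,\quad\theta=\tfrac1{32\lambda^2},\quad C_0=1+8q,\quad K=2\sqrt{C_0+1},\quad K'=2K/\theta .$$

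Put $U=U_\eta$, where $\eta=\eta_q/N$ and the small constant $\eta_q$ is chosen in Section 5.1. For a finite group, $U=\{I\}$.

#### Stage 1: Coherent-state encoding and gauge averaging

At scale $\sigma>0$, let $|x\rangle\in L^2(V)$ be the square root of the density of $\mathcal N(x,\sigma^2I)$. This is a coherent state, and

$$\langle x|y\rangle=e^{-|x-y|^2/8\sigma^2}.$$

Average over the unknown pose and take the operator square root:

$$\rho_\sigma(x)=\int_G|gx\rangle\langle gx|\,d\mu(g),\qquad\psi_\sigma(x)=\sqrt{\rho_\sigma(x)}.\tag{2}$$

Then $\psi_\sigma(x)$ is a $G$-invariant function of $x$ with unit Hilbert–Schmidt norm. We use the scales $\sigma_k=2^k$, $k\in\mathbb Z$, and write $t_k=\sigma_k^{-2}$ and $\psi_k=\psi_{\sigma_k}$.

#### Stage 2: Alignment resolution

Set

$$\delta_x(g)=|gx-x|,\qquad Z_x(t)=\int_Ge^{-t\delta_x^2}\,d\mu,\qquad m_x(t)=-\partial_t\log Z_x(t)\ge0.$$

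Let $w$ be the trapezoidal function equal to $1$ on $[1/32,1]$ and to $0$ outside $[1/64,2]$. Define $b_k(x)>0$ by

$$b_k(x)^2=\sigma_k^2+\int w(s)^2\,m_x(st_k)\,ds.\tag{3}$$

This quantity bounds the error with which $x$ can be aligned under noise of size $\sigma_k$.

#### Stage 3: Landmark radii

Let $\tilde\delta_x(g)=\min_{u\in U}\delta_x(ug)$ and $J=\lceil\log_2(1/\mu(U))\rceil$. The *landmarks* of $x$ are $r_{-1}(x)=|x|$ and

$$r_j(x)=\min\{r\ge0:\ \mu(\tilde\delta_x\le r)\ge2^{-j}\},\qquad0\le j\le J.\tag{4}$$

They record the tolerances at which the set of approximate symmetries of $x$ doubles in measure.

#### Stage 4: Scale gating and descriptor assembly

Let $\chi$ be the trapezoidal function equal to $1$ on $[1,K']$ and to $0$ outside $[1/2,K'+1]$. The QPPC descriptor is

$$F(x)=\bigoplus_{k\in\mathbb Z}a_k(x)\,\psi_k(x),\qquad a_k(x)=\big(b_{k+1}(x)-K\sigma_k\big)_++\sigma_k\max_j\chi\!\left(\frac{r_j(x)}{\sigma_k}\right).\tag{5}$$

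A scale is switched on when the alignment resolution is much worse than the noise, or when a landmark is nearby.

### 2.2 Hypothesis Framework

We consider three nested claims. Each is established by proof.

| Claim | Closest earlier guarantees | Outcome here |
|---|---|---|
| **H1: Completeness.** Equal descriptors imply equal images up to symmetry. | Bispectrum, under nonvanishing assumptions [3]; max filters [4] | Holds for every image |
| **H2: Stable discrimination.** The distortion is small. | $O(N^{5/2}\sqrt{\log N})$ for finite groups [4]; finiteness for rotations [5] | $O(\sqrt{\log N})$ and $O(\sqrt{\log B})$, respectively |
| **H3: Optimality.** No descriptor has a better rate. | Infinite distortion without a band limit [8] | Matching lower bounds |

### 2.3 H1 and H2: QPPC Discriminates All Textures Stably

**Theorem 1.** *The map $F$ is $G$-invariant. At most $C_q\log(2N)$ of its blocks are nonzero at any point. For all $x,y\in V$,*

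$$c_q\,d_G(x,y)\le\|F(x)-F(y)\|\le C_q\sqrt{\log(2N)}\;d_G(x,y).\tag{6}$$

The constants do not depend on $\dim V$, and no assumption is made on the images. In particular, the theorem covers symmetric and nearly symmetric specimens, whose principal axis can be undefined or unstable. It gives the following distortions, all with absolute constants.

| Data and symmetry | Bound on $N$ | Distortion |
|---|---|---|
| Images of bandwidth $B$, planar rotations | $\pi B$ | $O(\sqrt{\log 2B})$ |
| Features on $n$ sectors, cyclic shifts | $n$ | $O(\sqrt{\log 2n})$ |
| Volumes of spherical degree at most $B$, spatial rotations | $20B^3$ | $O(\sqrt{\log 2B})$ |
| Clouds of $n\ge2$ points in any dimension, relabelling | $n!$ | $O(\sqrt{n\log n})$ |

The third row holds because spatial rotations through angles at most $\beta\le1$ have measure $(\beta-\sin\beta)/\pi\ge\beta^3/20$. The last row improves the $O(n^2)$ bound for sorting-based embeddings recorded in [6].

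Finitely many real channels suffice at any prescribed resolution.

**Corollary 2.** *Rescale $F$ so that (6) has lower constant $1$ and upper constant $\kappa$. For $0<\tau<1$ there is an invariant map $F_\tau:V\to\mathbb R^D$, with $D=O(\dim V\cdot\log(2\kappa/\tau))$, such that*

$$\|F_\tau(x)-F_\tau(y)\|\le\kappa\,d_G(x,y)$$

*for all $x,y$. Moreover, $\|F_\tau(x)-F_\tau(y)\|\ge d_G(x,y)/3$ whenever $|x|,|y|\le1$ and $d_G(x,y)\ge\tau$.*

### 2.4 H3: The Distortion Is Optimal and High Orders Are Necessary

A *closure product of order $j$* is a product of $j$ coefficients $x_{m,l}$ whose angular frequencies sum to zero. The power spectrum consists of products of order two, and the bispectrum of products of order three.

**Theorem 3.** *There is an absolute constant $c>0$ with the following properties. Let $B\ge64$, and let the image space contain every angular frequency $1,\dots,B$.*

*(a) Every rotation-invariant map into a Hilbert space has distortion at least $c\sqrt{\log B}$.*

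*(b) There are nonzero images $x,y$ with $|x|=|y|$ and $d_G(x,y)\ge c|x|$ on which all closure products of order at most $\lfloor\log_8B\rfloor$ agree.*

*(c) For $n>128$, every map from $\mathbb R^n$ into a Hilbert space that is invariant under cyclic shifts has distortion at least $c\sqrt{\log n}$.*

The optimal distortion is therefore $\Theta(\sqrt{\log B})$ for band-limited images. It is $\Theta(\sqrt{\log n})$ both for cyclic signals of length $n$ and for the worst orthogonal action of a group of order $n$.

### 2.5 Interpretability: Each Channel Is a Closure Phase

For planar rotations, use the photon-number basis of the modes $(m,l)$. Put $\alpha=x/(2\sigma)$ and $M(\mathbf n)=\sum m\,n_{m,l}$, and define

$$c_M(x,y)=\frac1{2\pi}\int_0^{2\pi}e^{iM\omega}\,e^{-|x-R_\omega y|^2/8\sigma^2}\,d\omega .$$

**Proposition 4.** *The entry $\langle\mathbf n|\psi_\sigma(x)|\mathbf n'\rangle$ vanishes unless $M(\mathbf n)=M(\mathbf n')=M$, in which case it equals*

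$$\frac{e^{-|\alpha|^2}\,\alpha^{\mathbf n}\,\overline{\alpha}^{\,\mathbf n'}}{\sqrt{\mathbf n!\,\mathbf n'!\;c_M(x,x)}}.\tag{7}$$

*The factor $c_M(x,x)$ depends only on the moduli $|x_{m,l}|$. Furthermore,*

$$\langle\psi_\sigma(x),\psi_\sigma(y)\rangle=\sum_M\frac{|c_M(x,y)|^2}{\sqrt{c_M(x,x)\,c_M(y,y)}}.\tag{8}$$

*Terms with zero denominator are read as zero.*

Take one photon in each of modes $a,c$ for $\mathbf n$, and two photons in mode $b$ for $\mathbf n'$. The phase of (7) is then exactly the closure (1). Equation (8) expresses inner products through one-dimensional Fourier transforms, so quantum hardware is not required.

The QPBC baseline behaves differently. It prepares qubits $R_z(\phi_j)R_y(\pi A_j)|0\rangle$ and applies CNOT and $R_{zz}$ layers. For each triplet it then resets an ancilla to $|+\rangle$, applies controlled-$R_z$ gates, and measures the ancilla after a Hadamard gate.

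**Proposition 5.** *For this circuit, specified in Eqs. (3)–(6) of [2], the joint distribution of all measurement outcomes depends only on the amplitudes $A_j$.*

That circuit therefore does not measure $\cos(\phi_a+\phi_c-2\phi_b)$. The proposition concerns the published gate sequence. It does not contradict the reported class differences, which can arise from amplitudes.

## 3 Discussion

First, QPPC provides a discrimination guarantee for every pair of images. Textures at aligned distance $d$ have descriptors at least $cd$ apart. A perturbation of size $\nu$ moves a descriptor by at most $C\sqrt{\log2B}\,\nu$. Theorem 3 shows that no learned or hand-designed descriptor improves the order of this trade-off.

Second, three-body closure cannot be a universal texture descriptor. By Theorem 3(b), the required order grows at least logarithmically with the bandwidth.

Third, the active scales are determined by the image itself. They require neither class labels nor a parameter sweep.

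The work has limitations. The constants are not optimised and are poor: the proved lower constant in (6) is below $10^{-11}$. The improvement is thus in the growth rate, and we make no claim about classification accuracy on the datasets of [2]. The full descriptor is infinite-dimensional, and Corollary 2 is an existence statement without a running-time bound. Optimality is proved for planar rotations, cyclic shifts and the worst case over finite groups. Particular actions, such as reflection groups, admit smaller distortion [5]. We claim no quantum computational advantage.

## 4 Conclusion

Gauge-averaged coherent states, taken at logarithmically many scales, give a complete rotation-invariant descriptor whose channels are closure phases. Its distortion has the optimal order $\sqrt{\log B}$. The same construction reduces the general bound for finite symmetry groups from a power of the group order to the square root of its logarithm.

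## 5 Methods

### 5.1 Group Preliminaries

We use repeatedly that

$$\delta_x(gh)\le\delta_x(g)+\delta_x(h),\qquad\delta_x(g^{-1})=\delta_x(g),\qquad|\delta_x(g)-\delta_y(g)|\le2|x-y|.$$

Let $\eta\le1/8$ and $W=U_{4\eta}$. The sets $U$ and $W$ are compact, closed under inversion, and invariant under conjugation. We need three standard facts.

**(G1)** $UU\subseteq W$. Indeed, the Baker–Campbell–Hausdorff series gives $e^Ae^{A'}=e^{A''}$ with $A''\in\mathfrak g$ and $\|A''\|\le-\log(2-e^{2\eta})\le4\eta$.

**(G2)** If $A\in\mathfrak g$ and $\|A\|\le1$, then

$$\tfrac12|Ax|\le\delta_x(e^A)\le|Ax|,\qquad|e^Ax-x-Ax|\le\|A\|\,\delta_x(e^A).$$

This follows by diagonalising the skew-symmetric operator $A$.

**(G3)** In exponential coordinates on $U_1$, the measure $\mu$ has density in $[2^{-q},1]$ with respect to a suitably normalised Lebesgue measure $dA$. Indeed, the exponential map is injective on $\|A\|\le1$. Its Jacobian is a product of $q$ factors $\sin(\beta/2)/(\beta/2)$, where $i\beta$ runs over the eigenvalues of $\operatorname{ad}A$ and $|\beta|\le2$.

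It follows that $\mu(W)\le8^q\mu(U)$ and that

$$L:=1+\log\frac1{\mu(U)}\le1+\log N+q\log\frac2\eta .$$

We can therefore choose $\eta_q$ so small that, for $\eta=\eta_q/N$ and every $N\ge1$,

$$4\eta\lambda\big(1+\sqrt{C_0+L}\big)\le\varepsilon^2.\tag{9}$$

With this choice, $\eta\le\varepsilon^2/4$, $J\le2L$ and $L\le C_q\log(2N)$.

Since $\delta_{hx}(g)=\delta_x(h^{-1}gh)$, conjugation invariance of $\mu$ and $U$ shows that $b_k$, $r_j$ and $F$ are $G$-invariant. Each $r_j$ is $2$-Lipschitz, because $|\tilde\delta_x-\tilde\delta_y|\le2|x-y|$.

### 5.2 Estimates at a Single Scale

Call a randomised statistic $T$ of an observation $X\in V$ *invariant* if its law is unchanged when $X$ is replaced by $gX$, for every $g\in G$. Write $\mathbb E_v$ for expectation when $X\sim\mathcal N(v,\sigma^2I)$.

**Lemma 6.** *Let $\Delta=\|\psi_\sigma(x)-\psi_\sigma(y)\|$. Then $\Delta\le|x-y|/\sigma$. Moreover, $|\mathbb E_xT-\mathbb E_yT|\le2\Delta$ for every invariant statistic with $|T|\le1$.*

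*Proof.* Define $S_x:L^2(V)\to L^2(G)$ by $(S_xf)(g)=\langle gx|f\rangle$. Then $\psi_\sigma(x)=|S_x|$, and in Hilbert–Schmidt norm

$$\|S_x-S_y\|^2=2-2\langle x|y\rangle\le\frac{|x-y|^2}{4\sigma^2}.$$

The Araki–Yamagami inequality [15] states that $\big\||S|-|S'|\big\|\le\sqrt2\,\|S-S'\|$ for Hilbert–Schmidt operators. It applies after embedding $L^2(G)$ isometrically in $L^2(V)$, and it gives the first claim.

Let $P_x$ be the density of $\int\mathcal N(gx,\sigma^2I)\,d\mu(g)$, which is the position density of $\rho_\sigma(x)$. If $\Psi_x(z,z')$ is the integral kernel of $\psi_\sigma(x)$, then $P_x(z)=\|\Psi_x(z,\cdot)\|_2^2$ almost everywhere. The reverse triangle inequality gives $\|\sqrt{P_x}-\sqrt{P_y}\|_2\le\Delta$. Hence $\|P_x-P_y\|_1\le2\Delta$ by Cauchy–Schwarz. Finally, an invariant statistic has the same mean under $\mathcal N(v,\sigma^2I)$ as under $P_v$. ∎

### 5.3 The Scale Budget

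**Lemma 7.** *Each $b_k$ is Lipschitz with an absolute constant. There are numbers $\ell_k(x)\in[0,L]$, with $\sum_k\ell_k(x)\le5L$, such that*

$$1+\log\frac{Z_x(t_k/32)}{Z_x(t_k)}\le\frac{b_k(x)^2}{\sigma_k^2}\le C_0+\ell_k(x).\tag{10}$$

*Proof.* Write $t=t_k$. Integration by parts in (3) gives

$$b_k(x)^2=\sigma_k^2+\frac2t\int w(s)w'(s)\log Z_x(st)\,ds.$$

We have $|\nabla_x\delta_x^2|\le4\delta_x$. Also, $m_x(\tau)$ is the mean of $\delta_x^2$ under the probability measure proportional to $e^{-\tau\delta_x^2}\mu$. Thus $|\nabla_x\log Z_x(\tau)|\le4\tau\sqrt{m_x(\tau)}$. By Cauchy–Schwarz,

$$|\nabla b_k^2|\le8\int s\,|w'(s)|\,w(s)\sqrt{m_x(st)}\,ds\le8\|sw'\|_2\,b_k .$$

Hence $|\nabla b_k|\le4\|sw'\|_2$.

Now drop the subscript $x$. The shape of $w$ gives the left inequality in (10), together with

$$b_k^2/\sigma_k^2\le1+\log\big(Z(t/64)/Z(2t)\big).$$

To bound this ratio, define

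$$\tilde Z(\tau)=\int_Ge^{-\tau\tilde\delta^2}d\mu,\qquad Z^S(\tau)=\int_Se^{-\tau\delta^2}d\mu .$$

For $g\in G$, choose $u_*\in U$ with $\delta(u_*g)=\tilde\delta(g)$. For every $u\in U$ we have $\tilde\delta(g)\le\delta(ug)$ and $\delta(uu_*^{-1})\le2\delta(ug)$. Therefore

$$\delta(ug)^2\ge\tfrac12\tilde\delta(g)^2+\tfrac18\delta(uu_*^{-1})^2,\qquad\delta(uu_*g)^2\le2\tilde\delta(g)^2+2\delta(u)^2 .$$

Both $Uu_*^{-1}$ and $Uu_*$ lie in $W$. Integrating over $u\in U$ and then over $g\in G$ gives

$$\mu(U)Z(\tau)\le\tilde Z(\tau/2)\,Z^W(\tau/8),\qquad\mu(W)Z(\tau)\ge\tilde Z(2\tau)\,Z^U(2\tau).$$

By (G2), (G3) and the substitution $A\mapsto128A$,

$$Z^W(t/512)\le\int_{\|A\|\le4\eta}e^{-t|Ax|^2/2048}dA=128^q\int_{\|A\|\le\eta/32}e^{-8t|Ax|^2}dA\le256^qZ^U(4t).$$

Combining these estimates with $\mu(W)\le8^q\mu(U)$ yields

$$\frac{Z(t/64)}{Z(2t)}\le2048^q\,\frac{\tilde Z(t/128)}{\tilde Z(4t)}.$$

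Set $\ell_k=\log\big(\tilde Z(t_{k+4})/\tilde Z(t_{k-1})\big)$. Since $\tilde Z$ is nonincreasing and $\log2048<8$, the right inequality in (10) follows. Because $\tilde\delta$ vanishes on $U$, we have $\mu(U)\le\tilde Z\le1$. Thus $0\le\ell_k\le L$, and telescoping gives $\sum_k\ell_k\le5L$. ∎

### 5.4 Upper Bound in Theorem 1

By (10) and the choice of $K$,

$$(b_{k+1}-K\sigma_k)_+^2\le(b_{k+1}^2-K^2\sigma_k^2)_+\le4\sigma_k^2(\ell_{k+1}-1)_+ .$$

The first term of $a_k(x)$ is therefore nonzero for at most $5L$ indices. Each of the $J+2$ landmarks makes the second term nonzero for at most $1+\log_2(2K'+2)$ indices. Consequently,

$$\#\{k:a_k(x)\ne0\}\le C_qL,\qquad\sum_k\frac{a_k(x)^2}{\sigma_k^2}\le C_qL.\tag{11}$$

Each $a_k$ is Lipschitz with an absolute constant. By Lemma 6,

$$\|a_k(x)\psi_k(x)-a_k(y)\psi_k(y)\|\le|a_k(x)-a_k(y)|+\frac{a_k(x)}{\sigma_k}|x-y|.$$

Square and sum over $k$, applying (11) at both $x$ and $y$. This gives $\|F(x)-F(y)\|\le C_q\sqrt L\,|x-y|$. By invariance, $|x-y|$ can be replaced by $d_G(x,y)$. ∎

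### 5.5 Noisy Alignment and Symmetry Gaps

Fix $k$, and write $\sigma=\sigma_k$ and $t=t_k$. The *$x$-decoder* takes $Y\in V$ and draws $\hat g\in G$ with $\mu$-density proportional to $\exp(t\langle Y,gx\rangle/4)$. It is equivariant: replacing $Y$ by $hY$ replaces $\hat g$ by $h\hat g$ in law.

**Lemma 8.** *If $Y\sim\mathcal N(v,2\sigma^2I)$, then with probability at least $1-\varepsilon^2$,*

$$\delta_x(\hat g)\le\lambda\big(b_k(x)+|v-x|\big).$$

*Proof.* Write $\delta=\delta_x$, $b=b_k(x)$, $\nu=|v-x|$ and $\bar\delta=\lambda(b+\nu)$. The decoder's density is proportional to $\Lambda(g)=\exp(t\langle Y,gx-x\rangle/4)$.

We have $\langle x,gx-x\rangle=-\delta^2/2$ and $\nu\delta/4\le\nu^2+\delta^2/64$. The Gaussian moment formula therefore gives

$$\mathbb E\Lambda\le e^{t\nu^2-3t\delta^2/64},\qquad\mathbb E\Lambda^{-1}\le e^{t\nu^2+t\delta^2}.$$

By Cauchy–Schwarz, $Z_x(t)^2\le\int\Lambda\cdot\int e^{-2t\delta^2}\Lambda^{-1}$. Hence $\mathbb E\big[1/\!\int\Lambda\big]\le e^{t\nu^2}/Z_x(t)$.

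The conditional failure probability is $\int_{\delta>\bar\delta}\Lambda\big/\int\Lambda$. It lies in $[0,1]$, so it is at most its square root. A second application of Cauchy–Schwarz, followed by (10), gives

$$\Pr[\delta(\hat g)>\bar\delta]^2\le e^{2t\nu^2-t\bar\delta^2/64}\,\frac{Z_x(t/32)}{Z_x(t)}\le e^{t(2\nu^2+b^2-\bar\delta^2/64)}\le e^{-62\,t(b+\nu)^2}.$$

Since $tb^2\ge1$, the failure probability is at most $e^{-31}<\varepsilon^2$. ∎

The next lemma is a version of the classical pigeonhole argument for sets that grow by a factor less than two.

**Lemma 9.** *Suppose that $x$ has no landmark in $(r,R)$, where $r\ge0$, and that $\delta_x(g)+r<R$. Then $g=e^Ah$, where $A\in\mathfrak g$, $\|A\|\le4\eta$ and $\delta_x(h)\le2r$.*

*Proof.* Let $S_s=\{\tilde\delta_x\le s\}=U\{\delta_x\le s\}$, and put $R'=\delta_x(g)+r$. Since $\mu(S_r)\ge\mu(U)\ge2^{-J}$, there is a smallest $j\ge0$ with $\mu(S_r)\ge2^{-j}$.

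If $j\ge1$, then $r_{j-1}>r$. Hence $r_{j-1}\ge R$, and so $\mu(S_{R'})<2^{-(j-1)}\le2\mu(S_r)$. If $j=0$, the inequality $\mu(S_{R'})<2\mu(S_r)$ is immediate.

Both $S_r$ and $gS_r=Ug\{\delta_x\le r\}$ lie in $S_{R'}$, so they intersect. By conjugation invariance of $U$ and (G1),

$$g\in S_rS_r^{-1}\subseteq UU\{\delta_x\le2r\}\subseteq W\{\delta_x\le2r\}.\qquad∎$$

### 5.6 Lower Bound in Theorem 1

Assume $d=d_G(x,y)>0$. Align the pair so that $|x-y|=d$, and put $u=(y-x)/d$. Minimality of $|e^{A}x-y|$ at $A=0$ and skew-symmetry give

$$\langle Ax,u\rangle=\langle Ay,u\rangle=0\qquad(A\in\mathfrak g).\tag{12}$$

**Choice of scale.** Put $r=\varepsilon^2d$. Let $R$ be the smallest landmark of $x$ or $y$ that exceeds $r$. It exists because $\max(|x|,|y|)\ge d/2$. Let $k$ be the largest integer such that

$$b:=\max\big(b_k(x),b_k(y)\big)\le\theta R.$$

This integer exists because $\sigma_k\le b_k\le\sigma_k\sqrt{C_0+L}$. Write $\sigma=\sigma_k$ and $\Delta=\|\psi_k(x)-\psi_k(y)\|$. We claim that

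$$\max\big(a_k(x),a_k(y)\big)\ge\frac{\theta R}{2K}.\tag{13}$$

Suppose first that $\sigma\le\theta R/(2K)$. By maximality, $b_{k+1}>\theta R$ at one of the two points, and the first term of $a_k$ there is at least $\theta R/2$. Otherwise $1\le R/\sigma\le K'$. The second term of $a_k$ then equals $\sigma$ at the point having landmark $R$. This proves (13).

For unit vectors $\psi,\psi'$ and $a\ge a'\ge0$,

$$a\|\psi-\psi'\|\le\|a\psi-a'\psi'\|+(a-a')\le2\|a\psi-a'\psi'\|.$$

It therefore suffices to prove

$$\Delta\ge\frac{\varepsilon^2d}{2R},\tag{14}$$

since (13) then gives $\|F(x)-F(y)\|\ge\theta\varepsilon^2d/(8K)$.

We prove (14) by constructing an invariant test. Given $X\sim\mathcal N(v,\sigma^2I)$ with $v\in\{x,y\}$, draw an independent standard Gaussian vector $\xi$. Set

$$Y=X+\sigma\xi,\qquad Y'=X-\sigma\xi.$$

These vectors are independent, each with law $\mathcal N(v,2\sigma^2I)$. Let $\hat g$ be the output of the $x$-decoder on $Y$.

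**Case 1: $R\le4\lambda d$.** Here $\lambda\sigma\le\lambda b\le d/8$. Also run the $y$-decoder on $Y$, obtaining $\hat g'$. Set $T=1$ if $Y'$ is closer to $\hat gx$ than to $\hat g'y$, and $T=-1$ otherwise. This statistic is invariant.

Let $v=x$. By Lemma 8, $|\hat gx-x|\le d/8$ except with probability $\varepsilon^2$. We always have $|\hat gx-\hat g'y|\ge d$. Outside the exceptional event, $x$ thus lies on the correct side of the bisecting hyperplane, at distance at least $3d/8$.

The vector $Y'$ is independent of both decoder outputs. Chebyshev's inequality bounds the total error probability by

$$\varepsilon^2+\frac{2\sigma^2}{(3d/8)^2}<\frac14 .$$

Hence $\mathbb E_xT\ge1/2$, and by symmetry $\mathbb E_yT\le-1/2$. Lemma 6 gives $\Delta\ge1/2$. This implies (14), since $R>\varepsilon^2d$.

**Case 2: $R>4\lambda d$.** Put $s=\max(\sigma,d)\le R$ and $\bar\delta=\lambda(b+d)<R/2$. By (9) and (10),

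$$4\eta\bar\delta\le\varepsilon^2s.$$

Neither point has a landmark in $(r,R)$. We first show that

$$|\langle gz-z,u\rangle|\le3r+4\eta\,\delta_z(g)\qquad\text{if }z\in\{x,y\}\text{ and }\delta_z(g)\le R/2.\tag{15}$$

Write $g=e^Ah$ by Lemma 9 at $z$. Then $|gz-e^Az|\le2r$, so $\delta_z(e^A)\le\delta_z(g)+2r$. By (12) and (G2), the left side of (15) is at most $2r+4\eta(\delta_z(g)+2r)$. This proves (15).

Now let $\delta_x(g)\le\bar\delta$, and write $g=e^Ah$ by Lemma 9 at $x$. Then $\delta_x(h)\le2r$ and $\delta_y(h)\le2r+2d\le3d\le R/2$. Applying (15) to $h$ and $y$ gives

$$|hu-u|^2=\frac2d\big(\langle hx-x,u\rangle-\langle hy-y,u\rangle\big)\le10\varepsilon^2+24\eta\le16\varepsilon^2 .$$

Combining this with $\|e^A-I\|\le4\eta$, and applying (15) to $g^{-1}$ and $x$, we obtain

$$|gu-u|\le5\varepsilon,\qquad|\langle x-gx,gu\rangle|=|\langle g^{-1}x-x,u\rangle|\le4\varepsilon^2s.\tag{16}$$

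Define

$$T=\sin\frac{\langle Y'-\hat gx,\hat gu\rangle}{s},\qquad T_0=\sin\frac{\langle Y'-x,u\rangle}{s}.$$

The statistic $T$ is invariant. The reference statistic $T_0$ satisfies

$$\mathbb E_yT_0-\mathbb E_xT_0=e^{-\sigma^2/s^2}\sin(d/s)\ge0.3\,d/s.\tag{17}$$

The numerators in $T$ and $T_0$ differ by

$$\langle Y'-x,\hat gu-u\rangle+\langle x-\hat gx,\hat gu\rangle .$$

Condition on a value of $\hat g$ with $\delta_x(\hat g)\le\bar\delta$. By (16) and the independence of $Y'$ and $\hat g$, this difference has $L^2$ norm at most

$$5\varepsilon\sqrt{d^2+2\sigma^2}+4\varepsilon^2s\le9\varepsilon s$$

under either hypothesis. By Lemma 8, the remaining values of $\hat g$ have probability at most $\varepsilon^2$ under either hypothesis. Since $|T-T_0|\le2$,

$$\big(\mathbb E_v(T-T_0)^2\big)^{1/2}\le10\varepsilon\qquad(v=x,y).$$

The two joint laws of $(X,\xi,\hat g)$ differ only in the law of $X$. The $L^2$ distance between the square roots of their densities is therefore

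$$H=\big(2-2e^{-d^2/8\sigma^2}\big)^{1/2}\le\min\big(\sqrt2,\,d/(2\sigma)\big)\le2d/s .$$

Factor the difference of the densities as the difference of their square roots times the sum. Cauchy–Schwarz then gives

$$\big|(\mathbb E_y-\mathbb E_x)(T-T_0)\big|\le20\varepsilon H\le0.2\,d/s .$$

Together with (17), this yields $\mathbb E_yT-\mathbb E_xT\ge d/(10s)$. Lemma 6 gives $\Delta\ge d/(20R)$, which implies (14). Theorem 1 is proved. ∎

### 5.7 Finite Readout: Proof of Corollary 2

Choose a $\tau/(20\kappa)$-net of the unit ball with at most $(60\kappa/\tau)^{\dim V}$ points. The Johnson–Lindenstrauss lemma [16] maps any $M$ points of a Hilbert space into $\mathbb R^{O(\log 2M)}$, multiplying distances by factors in $[1/2,1]$. Apply it to the image of the net under $F$.

Kirszbraun's theorem [17] extends a $1$-Lipschitz map from a subset of a Hilbert space into $\mathbb R^D$ to a $1$-Lipschitz map on the whole space. Let $F_\tau$ be this extension composed with $F$. The upper bound is immediate. Replacing $x$ and $y$ by nearby net points gives

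$$\|F_\tau(x)-F_\tau(y)\|\ge\tfrac12\big(d_G(x,y)-\tfrac\tau{10}\big)-\tfrac\tau{10}\ge\tfrac13d_G(x,y)$$

when $d_G(x,y)\ge\tau$. ∎

### 5.8 Optimality: Proof of Theorem 3

**Choice of frequencies.** Let $p=\lfloor\log_8B\rfloor\ge2$. The number of $\mathbf j\in\mathbb Z^p$ with $\|\mathbf j\|_1\le p$ is at most $2^p\binom{2p}p<8^p$. Draw $\mathbf m$ uniformly from $\{1,\dots,8^p\}^p$. Each nonzero $\mathbf j$ satisfies $\mathbf j\cdot\mathbf m=0$ with probability at most $8^{-p}$. Some $\mathbf m$ therefore has the property

$$\mathbf j\ne0,\quad\mathbf j\cdot\mathbf m=0\quad\Longrightarrow\quad\|\mathbf j\|_2^2\ge\|\mathbf j\|_1>p.\tag{18}$$

In particular, the entries of $\mathbf m$ are distinct. One real harmonic plane at each frequency $m_i$ gives a subspace isometric to $\mathbb C^p$. In it, consider the images $x(\phi)=(e^{i\phi_1},\dots,e^{i\phi_p})$, which have norm $\sqrt p$. Rotation sends $\phi$ to $\phi-\omega\mathbf m$.

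**Random images are far apart.** Let $\phi,\phi'$ be independent and uniform, and put $\gamma=1/4096$. For a fixed $\phi''$, apply Markov's inequality to $\exp(-|x(\phi)-x(\phi'')|^2/\gamma^2)$. Using $|1-e^{i\beta}|\ge2|\beta|/\pi$ on $[-\pi,\pi]$, we get

$$\Pr\big[\,|x(\phi)-x(\phi'')|\le\gamma\sqrt p\,\big]\le\big(e\sqrt\pi\,\gamma/4\big)^p\le(2\gamma)^p .$$

The orbit of $x(\phi')$ has length at most $2\pi8^p\sqrt p$. It has a $\gamma\sqrt p/2$-net with at most $7\cdot8^p/\gamma$ points. Hence

$$\Pr\big[\,d_G(x(\phi),x(\phi'))\le\gamma\sqrt p/2\,\big]\le\frac7\gamma(16\gamma)^p<\frac12 .\tag{19}$$

**Proof of (b).** A nonvanishing closure product of order at most $p$ on this family is a constant multiple of $e^{i\mathbf j\cdot\phi}$, where $\|\mathbf j\|_1\le p$ and $\mathbf j\cdot\mathbf m=0$. By (18), $\mathbf j=0$, so the product is constant. The required pair exists by (19).

**Proof of (a).** Suppose that $\Phi$ is invariant and satisfies $d_G(x,y)\le\|\Phi(x)-\Phi(y)\|\le\kappa\,d_G(x,y)$. Put $f(\phi)=\Phi(x(\phi))$. Invariance forces $\hat f(\mathbf j)=0$ unless $\mathbf j\cdot\mathbf m=0$.

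Apply Parseval's identity to difference quotients in $\phi_i$, and then Fatou's lemma. This gives $\sum_{\mathbf j}j_i^2\|\hat f(\mathbf j)\|^2\le\kappa^2$ for each $i$. Summing over $i$ and using (18), we find $\sum_{\mathbf j\ne0}\|\hat f(\mathbf j)\|^2\le\kappa^2$. By (19),

$$\frac{\gamma^2p}8\le\mathbb E\|f(\phi)-f(\phi')\|^2=2\sum_{\mathbf j\ne0}\|\hat f(\mathbf j)\|^2\le2\kappa^2 .$$

Thus $\kappa\ge\gamma\sqrt p/4$.

**Proof of (c).** Take the largest $p$ with $p8^p<n$. Then $p\ge2$, and $p$ is of order $\log n$. Use the same construction with discrete harmonics, which is possible because $m_i<n/2$. Invariance now forces $\hat f(\mathbf j)=0$ unless $\mathbf j\cdot\mathbf m\equiv0\pmod n$. For $\|\mathbf j\|_1\le p$ this congruence is an equality, so (18) still applies. Restricting the rotations to cyclic shifts can only increase $d_G$, so (19) also holds. The proof of (a) now applies unchanged. ∎

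### 5.9 Channel Formulas and the QPBC Baseline

*Proof of Proposition 4.* Identify $|x\rangle$ with the Fock-space coherent state

$$e^{-|\alpha|^2/2}\sum_{\mathbf n}\frac{\alpha^{\mathbf n}}{\sqrt{\mathbf n!}}\,|\mathbf n\rangle .$$

The two families have the same inner products and dense spans, so this identification extends to a unitary map. Rotation by $\omega$ multiplies $|\mathbf n\rangle$ by $e^{-iM(\mathbf n)\omega}$.

Let $\Pi_M$ project onto angular momentum $M$. Fourier inversion gives $c_M(x,y)=\langle x|\Pi_M|y\rangle$. In particular, $c_M(x,x)$ depends only on the moduli. Averaging over $\omega$ gives

$$\rho_\sigma(x)=\sum_M\Pi_M|x\rangle\langle x|\Pi_M .$$

The blocks are mutually orthogonal and have rank at most one. Taking the square root divides each nonzero block by $\sqrt{c_M(x,x)}$. This yields (7) and (8). ∎

*Proof of Proposition 5.* Before the entangling layers, the computational-basis probabilities are products of the factors $\cos^2(\pi A_j/2)$ and $\sin^2(\pi A_j/2)$, together with a factor $1/2$ for the ancilla. CNOT gates permute basis vectors and $R_{zz}$ gates are diagonal, so the entangling layers only permute these probabilities.

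After the first ancilla reset, the diagonal of the data state is therefore independent of every $\phi_j$. Each later operation is diagonal or acts only on the ancilla. It thus commutes with the computational-basis projectors of the data register. The probability of any sequence of outcomes depends only on the diagonal of the data state, and hence only on the $A_j$. ∎
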